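\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

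\title{Nonlocal-interaction equation on random geometric graphs:\\ freezing transition and continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the upwind nonlocal-interaction equation on the $\eps$-neighborhood graph of $n$ random points of a closed $d$-dimensional manifold, as $n\to\infty$ and $\eps\to0$ simultaneously. We find two sharp thresholds for the mean degree. In every dimension, $2\log n$ is the threshold for convergence to the aggregation equation uniformly over all initial data. For $d\ge4$ there is a second transition at $\frac2d\log n$. Below it, every solution freezes at its initial datum. Above it, solutions issued from typical data converge, provided that the limit satisfies a generic non-degeneracy condition. In particular, the continuum limit holds well below the connectivity threshold. The main tool is a Green function estimate for directed random walks on a Poisson cloud. It allows us to control the capture of mass by spurious local minima simultaneously for all potentials, including the one generated by the solution.
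\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\begin{itemize}
\item $B(x,r)$ is a ball, in the manifold $M$ or in $\R^d$, and $\omega_d$ is the volume of the unit ball of $\R^d$.
\item $X_n$ is the set of vertices, $\mu^n$ its empirical measure, and $\eps$ the connectivity radius.
\item $\nu=n\eps^d$ and $\ell=\log(1/\eps)$. The degree parameter $\Lambda$ is defined in \ref{A4}.
\item $a_+=\max\{a,0\}$, $K*\rho(x)=\int K(x,y)\di\rho(y)$, and $W_1$ is the $1$-Wasserstein distance.
\item $\bP$ and $\bE$ refer to a Markov chain on a given set of points. $\PP$ and $\EE$ include the average over the points. ``W.h.p.'' means with $\PP$-probability tending to one.
\item The constants $c,C>0$ may change from line to line and may depend on all fixed parameters, but not on $n$. Inequalities are asserted for large $n$.
\end{itemize}

\section{Introduction}

We determine how dense a random geometric graph must be for interaction dynamics on it to approximate the aggregation equation. The dynamics are those of Esposito, Patacchini, Schlichting and Slep\v{c}ev \cite{EPSS}, who introduced them as gradient flows for an upwind transportation quasi-metric and proposed them for clustering. They proved convergence as the number of vertices grows with the edge weights fixed, and asked what happens as the weights localize. For a continuum of vertices this question was answered in \cite{EHS}. On a data set, however, the radius is chosen to shrink as the sample grows, and one wants as few edges as possible. We show that this joint limit has a phase transition which is absent from both separate limits, and we locate it.

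\subsection{Graph setting}
We fix a final time $T>0$ and make the following assumptions.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $M$ is a closed connected smooth Riemannian manifold of dimension $d$. The set $X_n$ consists of $n$ independent samples of a probability measure $\mu$ with positive density $p\in C^1(M)$.
\item The edge weights are $\eta_\eps(x,y)=\eps^{-d-2}\vartheta(\dist(x,y)/\eps)$. The profile $\vartheta$ is positive on $[0,1)$, Lipschitz on $[0,1]$, zero on $(1,\infty)$, and satisfies $\frac12\int_{\R^d}w_1^2\,\vartheta(|w|)\di w=1$. Unless $M$ is flat, $\vartheta(1)=0$.
\item The interaction potential $K\in C^2(M\times M)$ is symmetric, and $P\in C^2(M)$.
\item\label{A4} We have $\eps=\eps_n\to0$ and $\nu\ge1$, and the limit
\[
\lambda=\lim_{n\to\infty}\frac{\omega_d\,\nu}{2\ell}\in[0,\infty]
\]
exists. We set $\Lambda(x)=\lambda p(x)$.
\end{enumerate}
The unweighted random geometric graph on the flat torus is included. If $0<\lambda<\infty$, the mean degree near $x$ is asymptotic to $\frac2d\Lambda(x)\log n$.

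For a potential $\varphi_t\colon M\to\R$, define the upwind rates
\begin{equation}\label{eq:rates}
q_t(x,y)=\frac1n\,\eta_\eps(x,y)\bigl(\varphi_t(x)-\varphi_t(y)\bigr)_+ .
\end{equation}
The equation of \cite[Section 1.1]{EPSS} for $\rho^n_t\in\cP(X_n)$ is
\begin{equation}\label{eq:G}\tag{NL$^2$IE}
\frac{\mathrm d}{\mathrm dt}\rho^n_t(x)=\sum_{y\in X_n}\bigl(\rho^n_t(y)q_t(y,x)-\rho^n_t(x)q_t(x,y)\bigr),\qquad \varphi_t=K*\rho^n_t+P .
\end{equation}
Its formal limit is the aggregation equation with mobility $p$,
\begin{equation}\label{eq:A}\tag{NLIE}
\partial_t\rho_t=\Div\bigl(\rho_t\,p\,\nabla(K*\rho_t+P)\bigr).
\end{equation}
The velocity in \eqref{eq:A} is Lipschitz. Hence, by the method of \cite{Dob}, every $\rho_0\in\cP(M)$ gives a unique solution $S_t\rho_0$, which is transported along characteristics.

\subsection{Thresholds for the continuum limit}
Mass in \eqref{eq:G} only moves downhill. It therefore stops at any vertex whose downhill half-ball is empty. A given half-ball of radius $\eps$ is empty with probability $\eps^{\Lambda+o(1)}$. The manifold has room for about $\eps^{-d}$ such half-balls, while a single trajectory meets about $\eps^{-1}$ of them. This suggests transitions at $\Lambda=d$ and at $\Lambda=1$, and we prove that both occur.

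\begin{theorem}[Threshold for arbitrary data]\label{thm:uniform}
Let $d\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $\min\Lambda>d$, then
\[
\sup_{\rho_0^n\in\cP(X_n)}\ \sup_{t\le T}W_1(\rho^n_t,S_t\rho^n_0)\to0\quad\text{in probability}.
\]
\item Let $V(x)=\frac12K(x,x)+P(x)$, and suppose that $\Lambda<d$ and $\nabla V\ne0$ at some point. Then w.h.p.\ there is a vertex $x$ such that $\delta_x$ is stationary for \eqref{eq:G}, while $\sup_{t\le T}W_1(\delta_x,S_t\delta_x)\ge c$.
\end{enumerate}
\end{theorem}

The next two theorems are our main results. The first says that no mass moves in the region where $\Lambda<1$.

\begin{theorem}[Freezing]\label{thm:freeze}
Let $\psi$ be a Lipschitz function with support in $\{\Lambda<1\}$ if $d\ge4$, or in $\{\Lambda<\frac12\}$ if $d\le3$. Then
\[
\sup_{\rho_0^n\in\cP(X_n)}\ \sup_{t\le T}\Bigl|\int\psi\di(\rho^n_t-\rho^n_0)\Bigr|\to0\quad\text{in probability}.
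\]
In particular, if $d\ge4$ and $\max\Lambda<1$, then $\sup_{\rho^n_0}\sup_{t\le T}W_1(\rho^n_t,\rho^n_0)\to0$ in probability.
\end{theorem}

For $1<\Lambda<d$, Theorem \ref{thm:uniform}(ii) forces us to exclude some initial data. Let $\cB_n$ be the set of vertices within distance $\eps^{1-\beta}$ of the center of a ball of radius $\eps/5$ containing no vertex. Here $\beta>0$ is fixed so small that $\mu^n(\cB_n)\to0$ in probability; see Lemma \ref{lem:deficient}.

\begin{definition}[Non-degenerate solution]\label{def:nd}
A solution $\rho$ of \eqref{eq:A}, with potential $\varphi_t=K*\rho_t+P$, is \emph{non-degenerate} if at least one of the following holds:
\begin{enumerate}[label=\textbf{(N\arabic*)}]
\item\label{N1} $K\equiv0$;
\item\label{N2} $\nabla\varphi_t\ne0$ on $\supp\rho_t$ for all $t\le T$;
\item\label{N3} $\rho_0$ is absolutely continuous and, for all $t\le T$, the Hessian of $\varphi_t$ has rank at least two at each critical point.
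\end{enumerate}
\end{definition}

For $d\ge4$, smooth $K$ and absolutely continuous $\rho_0$, condition \ref{N3} holds for an open and dense set of smooth potentials $P$. We prove this in Appendix \ref{app}.

\begin{theorem}[Continuum limit for typical data]\label{thm:conv}
Let $d\ge4$, $\lambda<\infty$ and $\min\Lambda>1$. Suppose that $W_1(\rho^n_0,\rho_0)\to0$ and $\rho^n_0(\cB_n)\to0$ in probability, and that $t\mapsto S_t\rho_0$ is non-degenerate. Then
\[
\sup_{t\le T}W_1(\rho^n_t,S_t\rho_0)\to0\quad\text{in probability}.
\]
\end{theorem}

The initial data may depend on the sample in any way. The condition on $\cB_n$ holds, for instance, if $\rho^n_0\le C\mu^n$. On the flat torus with uniform density the connectivity threshold is mean degree $\log n$ \cite{Pen}, and for $d\ge4$ we obtain the following picture.
\begin{center}
\begin{tabular}{c|c|l}
mean degree$/\log n$ & connected & behavior of \eqref{eq:G}\\ \hline
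$[0,2/d)$ & no & every solution freezes\\
$(2/d,1)$ & no & convergence for typical data\\
$(1,2)$ & yes & convergence for typical data, but not for all data\\
$(2,\infty]$ & yes & convergence uniformly over all data
\end{tabular}
\end{center}
For $d\le3$ our results show that the transition for typical data occurs at degree of order $\log n$, but they do not identify the constant.

\subsection{Comparison with other continuum limits}
Esposito, Heinze and Schlichting \cite{EHS} proved the limit $\eps\to0$ for absolutely continuous base measures on $\R^d$ and $C^1$ kernels; see \cite{EHPS} for systems. Together with \cite{EPSS}, this yields approximations by finite graphs in which $n$ is sent to infinity first. We need one more derivative on the potentials, and we obtain the exact relation between $n$ and $\eps$.

Joint limits are well understood for several static objects, such as total variation \cite{GTS}, transportation metrics \cite{GT} and the spectrum of the graph Laplacian \cite{AV}. Theorem \ref{thm:freeze} shows that the upwind dynamics behave differently. If $1\ll\nu\ll\log n$, the generator is consistent at all but a vanishing fraction of the vertices, and yet nothing moves in the limit.

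Vertices with no better neighbor are a known obstruction in greedy routing. Wan, Yi, Yao and Jia \cite{WYYJ} found the radius above which no packet gets stuck in a planar random network. The threshold in Theorem \ref{thm:uniform} is of the same worst-case type.

\subsection{Relation to random walks in random environment}
As in the probabilistic analysis of upwind schemes \cite{DL}, we regard $\rho^n_t$ as the law of a Markov chain. The main difficulty is that the potential driving the chain depends on the whole sample through $\rho^n$. It could in principle steer mass into the traps or around them, so we need estimates valid for all potentials at once.

We split time into windows of length about $\eps^{11/20}$. In one window the potential is nearly affine, so only polynomially many cases arise. The price is that the chain must be restarted from the worst possible vertex in each window. This loss is acceptable if the probability of visiting a given site $j$ steps downstream is at most $j^{-b}$ for some $b>1$. Theorem \ref{thm:green} gives such a bound, essentially with $b=3/2$, when $d\ge4$.

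The idea of studying several walks in a common environment, and of using that they rarely meet when $d\ge4$, comes from the theory of ballistic random walks on $\mathbb Z^d$; see Bolthausen and Sznitman \cite{BS}, Berger and Zeitouni \cite{BZ}, Berger \cite{Ber}, and Berger, Cohen and Rosenthal \cite{BCR}. Those works assume uniformly elliptic i.i.d.\ environments. Our environment has dead ends, is dependent at short range, and changes with $n$, so we give an independent proof. In place of regeneration times we shear the Poisson cloud and argue as in the Kolmogorov--Rogozin inequality.

Section \ref{sec:chain} treats the motion away from traps and proves Theorem \ref{thm:uniform}. Section \ref{sec:green} proves the Green function estimate, and Section \ref{sec:windows} turns it into bounds on trapping. Theorems \ref{thm:freeze} and \ref{thm:conv} are proved in Section \ref{sec:final}.

\subsection{Connections to data science}
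If $K\equiv0$ and $P$ is the reciprocal of a density estimate, then \eqref{eq:G} is a graph mean-shift dynamics of the kind proposed by Craig, Garc\'ia Trillos and Slep\v{c}ev \cite{CGS}. They derive its continuum limit formally and leave the proof open. Our estimates are uniform in the potential, so the proofs apply unchanged when $P$ is replaced by sample-dependent potentials converging to it in $C^2$. Consistency results for deterministic hill-climbing schemes can be found in \cite{AQ,ACQ}.

For clustering, Theorem \ref{thm:uniform}(ii) says that a connected graph may still produce spurious modes. Theorem \ref{thm:conv} says that they attract a negligible amount of mass, even on much sparser graphs.

\section{The upwind chain and the regularity of the sample}\label{sec:chain}

\subsection{Conventions}
We often replace $X_n$ by a Poisson process of intensity $n\mu$. Conditioning on the number of points multiplies probabilities by at most $C\sqrt n$, so this is allowed when the failure probability is $o(n^{-1/2})$. If $\lambda<\infty$, then $n\le C\ell\eps^{-d}$, and a failure probability $O(\eps^d)$ suffices.

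We use two standard facts about Poisson processes \cite{LP}. The \emph{Mecke formula} expresses an expected sum over tuples of distinct points as an integral against the intensity, with those points added to the process. The \emph{Harris--FKG inequality} states that bounded decreasing functionals are non-negatively correlated.

Many statements below hold w.h.p.\ for each value of some parameters. By a diagonal argument there are events $\Omega_n$, with $\PP(\Omega_n)\to1$, on which each of them holds for large $n$. Limits of $\bP$-probabilities are understood uniformly on $\Omega_n$.

A \emph{chart at $x$} is a system of normal coordinates at $x$, dilated by $1/\eps$. On a ball of radius $s=o(1/\eps)$ in the chart, distances are distorted by a factor $1+O(s^2\eps^2)$, and not at all if $M$ is flat. The Poisson intensity there is $\nu p(x)(1+O(s\eps))$.

\subsection{Irregular points and traps}
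For $y$ near $x$, write $w_y=\exp_x^{-1}(y)/\eps$.

\begin{lemma}[Regularity of the sample]\label{lem:regular}
W.h.p., every ball of radius $3\eps$ contains at most $C(\nu+\ell)$ vertices. If $\lambda>0$ and $\delta>0$, there are $c_*\in(0,\frac12]$ and $N_0$ such that w.h.p.\ there is a finite set $\cI\subset M$ with the following properties. It is empty if $\lambda=\infty$, it has at most $N_0$ points in any ball of radius $\eps^{1-c_*}$, and
\begin{equation}\label{eq:consistent}
\Bigl|\frac1\nu\sum_{y\in X_n}\vartheta(|w_y|)(\xi\cdot w_y)_+\,w_y-p(x)\xi\Bigr|\le\delta\qquad\text{if }\dist(x,\cI)>3\eps,\ \xi\in T_xM,\ |\xi|=1 .
\end{equation}
\end{lemma}

\begin{proof}
We use the Poisson model. The first claim follows from the Chernoff bound and a union bound, since $\log n\le\nu+d\ell$.

Partition $M$ into the Voronoi regions of a maximal $\delta'\eps$-separated set. Call a region unbalanced if its number of vertices has relative deviation more than $\delta'$ from the mean. Let $\cI$ consist of the centers of the unbalanced regions. Away from $\cI$, the sum in \eqref{eq:consistent} is a Riemann sum for
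\[
p(x)\int\vartheta(|w|)(\xi\cdot w)_+w\di w=p(x)\xi,
\]
with error $O(\delta')+o(1)$. Thus \eqref{eq:consistent} holds for small $\delta'$.

The regions are unbalanced independently, with probability at most $2e^{-c\nu}$. If $\lambda=\infty$, a union bound gives $\cI=\emptyset$. Otherwise $2e^{-c\nu}\le\eps^{c_1}$ for some $c_1\in(0,1]$, and we set $c_*=c_1/(2d)$. A ball of radius $2\eps^{1-c_*}$ meets at most $C\eps^{-c_1/2}$ regions. More than $N_0$ of them are unbalanced with probability at most $(C\eps^{c_1/2})^{N_0}$. We take $N_0$ large and sum over $C\eps^{-d}$ such balls.
\end{proof}

\begin{definition}[Deficient points]
Let $0<\kappa<1/4$. A point $x\in M$ belongs to $D_\kappa$ if, for some unit vector $\xi\in T_xM$, no vertex $y$ lies in the cap $\{|w_y|\le1-\kappa,\ \xi\cdot w_y\ge\kappa\}$.
\end{definition}

\begin{lemma}[Deficient points are rare]\label{lem:deficient}
For the sample and for the Poisson model,
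\begin{equation}\label{eq:deficient}
\PP\bigl(B(z,\eps)\cap D_\kappa\ne\emptyset\bigr)\le C\exp\bigl(-\tfrac12(1-C_d\kappa)\,\omega_d\,\nu p(z)\bigr),
\end{equation}
where $C_d$ depends only on $d$. If $\lambda>0$ and $\beta$ is small, then $\mu^n(\cB_n)\to0$ in probability. Moreover, $\dist(x,D_\kappa)\ge\eps^{1-\beta}/2$ for $x\in X_n\setminus\cB_n$.
\end{lemma}

\begin{proof}
Work in a chart at $z$. A cap of a point of $B(z,\eps)$ contains a set $x'+\{|w|\le1-2\kappa,\ \xi'\cdot w\ge2\kappa\}$, where $(x',\xi')$ ranges over a finite net depending only on $\kappa$ and $d$. This gives \eqref{eq:deficient}.

An empty ball of radius $\eps/5$ contains a ball of radius $\eps/10$ centered on a fixed net of mesh $\eps/10$. Hence a given sample point lies in $\cB_n$ with probability at most $C\eps^{-\beta d}e^{-c\nu}$, which tends to zero for small $\beta$. Finally, every cap contains a ball of radius $\eps/5$.
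\end{proof}

In a chart at $x$, we say that $y$ \emph{carries a trap} if the set
\[
T_\kappa(y)=\{y+w:\ |w|\le1+2\kappa,\ w_1\ge-2\kappa\}
\]
contains exactly one vertex $z$, and $z\in B(y,\kappa/2)$. For $|y|=o(1/\eps)$ and $\lambda<\infty$, in the Poisson model,
\begin{equation}\label{eq:trap}
\PP(y\text{ carries a trap})\ge\eps^{(1+C_d\kappa)\Lambda(x)+o(1)} .
\end{equation}
Every neighbor $z'$ of such a vertex $z$ satisfies
\begin{equation}\label{eq:uphill}
z'_1-z_1<-\kappa .
\end{equation}

\subsection{The chain away from deficient points}
Let $\Phi$ be the class of potentials $\varphi\colon[0,\infty)\to C^2(M)$ with
\[
|\nabla\varphi_t|+|\nabla^2\varphi_t|\le L,\qquad|\nabla\varphi_t-\nabla\varphi_s|\le L(1+\ell/\nu)|t-s| .
\]
The factor $1+\ell/\nu$ is bounded if $\lambda>0$, and is always at most $1+\ell$. For $\varphi\in\Phi$, let $Y$ be the Markov chain on $X_n$ with rates \eqref{eq:rates}, and let $\cL_t$ be its generator. Let $\Psi^\varphi_t$ be the flow of $-p\nabla\varphi_t$. By Lemma \ref{lem:regular},
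\begin{equation}\label{eq:totalrate}
\sum_yq_t(x,y)\le\frac C\eps\Bigl(1+\frac\ell\nu\Bigr)\bigl(|\nabla\varphi_t(x)|+\eps\bigr).
\end{equation}

Let $\rho^n$ solve \eqref{eq:G}, and put $\varphi_t=K*\rho^n_t+P$. The spatial derivatives of $\varphi_t$ are bounded in terms of $K$ and $P$. Also $\partial_t\nabla\varphi_t(z)=\int\cL_t[\nabla_zK(z,\cdot)]\di\rho^n_t$. By \eqref{eq:totalrate} we can therefore fix $L$ so that $\varphi\in\Phi$ for all initial data. Then $\rho^n_t$ is the law of $Y_t$. From now on we study $Y$ for arbitrary $\varphi\in\Phi$.

\begin{lemma}[Time spent near irregular points]\label{lem:time}
Let $\lambda>0$ and $\delta,\gamma,\kappa>0$. Uniformly in $\varphi\in\Phi$ and in the starting vertex,
\[
\bE\int_0^T\one\bigl\{\dist(Y_t,\cI)\le3\eps,\ Y_t\notin D_\kappa,\ |\nabla\varphi_t(Y_t)|\ge\gamma\bigr\}\di t\to0 .
\]
\end{lemma}

\begin{proof}
We may assume $\lambda<\infty$, so that $\nu\le C\ell$. Let $r=\eps^{1-c_*}/2$. Take a non-negative Lipschitz function $\zeta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set $F(s)=\max\{-4L,\min\{-s,4L\}\}$ and
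\[
f_t(x)=\sum_{z\in\cI}\zeta\Bigl(\frac{\dist(x,z)}r\Bigr)F\Bigl(\frac{\varphi_t(x)-\varphi_t(z)}\eps\Bigr).
\]
At most $N_0$ terms are non-zero near any point, so $|f|\le C$ and $|\partial_tf|\le Cr/\eps$. A jump decreases $\varphi_t$, and hence does not decrease any factor $F$. Accounting for the variation of the cut-offs, we get $\cL_tf_t\ge-C/r$.

Suppose now that $x$ satisfies the three conditions in the statement. The cap of $x$ in the direction $-\nabla\varphi_t(x)$ contains a vertex $y$, and
\begin{equation}\label{eq:capjump}
\varphi_t(x)-\varphi_t(y)\ge\tfrac12\kappa\gamma\eps,\qquad q_t(x,y)\ge\frac c{\eps\nu}.
\end{equation}
This jump increases by at least $\kappa\gamma/2$ the factor $F$ of a point $z\in\cI$ within $3\eps$ of $x$. Thus $\cL_tf_t(x)\ge c/(\eps\nu)-C/r$. By Dynkin's formula, the expectation in the statement is at most
\[
C\eps\nu\Bigl(1+\frac1r+\frac r\eps\Bigr)\le C\ell\eps^{c_*}.\qedhere
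\]
\end{proof}

Let $\sigma_D$ be the hitting time of $D_\kappa$ by $Y$.

\begin{proposition}[The chain follows the characteristics]\label{prop:track}
Let $\lambda>0$ and fix $\kappa$. Uniformly in $\varphi\in\Phi$ and $Y_0=x\in X_n$,
\[
\bE\sup_{t\le\sigma_D\wedge T}\dist\bigl(Y_t,\Psi^\varphi_t(x)\bigr)\to0 .
\]
\end{proposition}

\begin{proof}
For $\psi\in C^2(M)$, Taylor expansion gives
\[
\cL_t\psi(x)=\frac1\nu\sum_y\vartheta(|w_y|)\bigl(-\nabla\varphi_t(x)\cdot w_y\bigr)_+\nabla\psi(x)\cdot w_y+O(\eps).
\]
So $|\cL_t\psi+p\nabla\varphi_t\cdot\nabla\psi|$ is at most $C(\delta+\eps)$ at distance more than $3\eps$ from $\cI$, and at most $C(|\nabla\varphi_t|+\eps)$ everywhere. The martingale $\psi(Y_t)-\int_0^t\cL_s\psi(Y_s)\di s$ has variance at most $C\eps$. Doob's inequality and Lemma \ref{lem:time} yield
\[
\bE\sup_{t\le\sigma_D\wedge T}\Bigl|\psi(Y_t)-\psi(x)+\int_0^t(p\nabla\varphi_s\cdot\nabla\psi)(Y_s)\di s\Bigr|\le C(\delta+\gamma)+o(1),
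\]
with $C$ independent of $\delta$ and $\gamma$. Apply this to the coordinates of an embedding of $M$ in Euclidean space, use Gronwall's lemma, and let $\delta,\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
(i) For small $\kappa$, summing \eqref{eq:deficient} over $C\eps^{-d}$ balls shows that $D_\kappa=\emptyset$ w.h.p. Apply Proposition \ref{prop:track} with $\varphi=K*\rho^n+P$, and compare $\Psi^\varphi$ with the flow that transports $S_t\rho^n_0$. This gives
\[
W_1(\rho^n_t,S_t\rho^n_0)\le o(1)+C\int_0^tW_1(\rho^n_s,S_s\rho^n_0)\di s
\]
uniformly in $\rho^n_0$. Gronwall's lemma concludes.

(ii) Choose a small ball on which $\Lambda\le d-2\delta$ and $|\nabla V|\ge\gamma$, and in it $c\eps^{-d}$ points at mutual distance at least $5\eps$. At each of them take a chart with $e_1$ in the direction of $-\nabla V$. For small $\kappa$, by \eqref{eq:trap}, the origins of these charts carry traps independently, with probability at least $\eps^{d-\delta}$. Hence there is a trap vertex $x$, except with probability $\exp(-c\eps^{-\delta})$.

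The potential $K(\cdot,x)+P$ of $\delta_x$ has gradient $\nabla V(x)$ at $x$. By \eqref{eq:uphill} it is larger at every neighbor of $x$, so $\delta_x$ is stationary. On the other hand, $S_t\delta_x=\delta_{y(t)}$ with $\dot y=-p\nabla V(y)$, which moves by a fixed amount.
\end{proof}

\section{Directed chains on a Poisson cloud}\label{sec:green}

\subsection{Setting and Green function estimate}
In this section $d\ge4$, and
\begin{equation}\label{eq:scales}
\theta=\eps^{1/2},\qquad k=\lfloor\eps^{-9/20}\rfloor .
\end{equation}
Let $\Pi$ be a Poisson process on $\R^d$ with the origin added. Its intensity lies between $(1-\theta)\bar\nu$ and $\bar\nu$, where $c_0\ell\le\bar\nu\le\ell/c_0$. Let $a$ be a measurable kernel with
\begin{equation}\label{eq:kernel}
0\le a\le1/c_0,\qquad a\ge c_0\text{ on }B(e_1/2,1/4),\qquad a=0\text{ outside }\{|w|\le2,\ w_1\ge-\theta\}.
\end{equation}
The \emph{directed chain} $Z$ jumps from $x$ to $y\in\Pi\setminus\{x\}$ with probability proportional to $a(y-x)$. It stays at $x$ if all these weights vanish.

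We call $\lev x=x\cdot e_1$ the \emph{level} of $x$. We never look at more than $2k$ steps, and $2k\theta\le1$. Therefore
\begin{equation}\label{eq:back}
\text{the decreases in level along the trajectory add up to at most }1 .
\end{equation}
Tile $\R^d$ by half-open cubes of side $1/(40d)$, aligned with $\mathbb Z^d$. We call them \emph{cells}. The level of a cell is that of its center.

\begin{theorem}[Green function estimate]\label{thm:green}
Let $\delta,A>0$, and start $Z$ at the origin. With probability $1-O(\eps^A)$, every cell $Q$ satisfies
\[
\bP(Z_i\in Q\text{ for some }i\le k)\le\eps^{-\delta}\bigl(1+(\lev Q)_+\bigr)^{-3/2}.
\]
\end{theorem}

Put $m=\bar\nu(40d)^{-d}$. A cell in $B(0,20k)$ is \emph{bad} if its number of points lies outside $[m/2,2m]$. Cells are bad independently, with probability at most $\eps^{c_1}$ for some $c_1\in(0,1]$. Let $R=\eps^{-c_1/(2d)}$. A family of cells is \emph{sparse} if every ball of radius $R$ meets at most $N_0$ of them. As in Lemma \ref{lem:regular}, given $A$ we can choose $N_0$ so that the bad cells are sparse with probability $1-O(\eps^A)$.

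A point $x$ is \emph{calm} if no bad cell meets $B(x,20)$. Every ball of radius $1/20$ contains a cell. Hence, if no bad cell meets $B(x,2)$, then
\begin{equation}\label{eq:steer}
\bP\bigl(Z_{i+1}\in B(x+w,\tfrac1{20})\mid Z_i=x\bigr)\ge c_2\qquad\text{whenever }|w-e_1/2|\le\tfrac15 .
\end{equation}

For an interval $I$, let $N_I$ be the number of cells that the chain visits between its first and last visits to the slab $\{\lev\in I\}$. Any two points visited in this period are at distance at most $3N_I$.

\begin{lemma}[Progress]\label{lem:progress}
Let $|I|\ge1$, and suppose that the bad cells within distance $30$ of the slab $\{\lev\in I\}$ are sparse. Then at most $C(1+N_I/R)$ of the $N_I$ cells contain a visited point that is not calm, and
\[
\bP\bigl(N_I>C(|I|+s)\bigr)\le e^{-s}\qquad\text{for all }s\ge0 .
\]
\end{lemma}

\begin{proof}
Steps have length at most $2$, so the $N_I$ cells can be covered by $C(1+N_I/R)$ balls of radius $R/2$. Sparsity gives the first claim.

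By \eqref{eq:back}, all levels in the period lie within $1$ of $I$. Let $N'$ be the number of steps taken from calm points at such levels. Each gains at least $1/4$ in level with conditional probability at least $c_2$. By \eqref{eq:back} there can be at most $C|I|$ such gains, so $N'$ satisfies the stated tail bound. Finally, $N_I\le N'+1+C(1+N_I/R)$, whence $N_I\le2N'+C$.
\end{proof}

\subsection{Averaged estimate}
It is essential that the next estimate contains no logarithmic loss.

\begin{lemma}[Averaged Green function]\label{lem:shear}
Let $|x|\le4k$. Suppose that $\Pi$ is an arbitrary locally finite configuration containing $x$ in $\{\lev\le\lev x+5\}$, and a Poisson process of constant intensity $\bar\nu$ in the complement. Start $Z$ at $x$. If $j=\lev y-\lev x\ge1$, then
\[
\PP\bigl(Z_i\in B(y,3)\text{ for some }i\le k\bigr)\le Cj^{-3/2}.
\]
\end{lemma}

\begin{proof}
We may assume $j_0\le j\le2k+3$, with $j_0$ a large constant. Choose $N_0$ for $A=1$. The event that the bad cells in the Poisson half-space are not sparse has probability $O(\eps)\le Cj^{-3/2}$. Introduce \emph{cuts} at the levels
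\[
h_i=\lev x+40+20i,\qquad1\le i\le J=\lfloor j/20\rfloor-4 .
\]
Let $\mathcal R$ be the event that the chain reaches level $\lev y-3$ within $k$ steps. On $\mathcal R$, let $U_i\in\R^{d-1}$ be the component orthogonal to $e_1$ of the first step that crosses $h_i$.

\emph{Step 1: conditional independence.} For $u\in(\R^{d-1})^J$, define the shear
\[
\Sigma_u(z)=z+\sum_{i:\,h_i<\lev z}u_i .
\]
It preserves levels and the law of $\Pi$. Consider pairs $(\Pi,\mathbf z)$, where $\mathbf z=(z_0,\dots,z_k)$ is a sequence in $\Pi$ that starts at $x$, has level increments in $[-\theta,2]$, and reaches level $\lev y-3$. Equip these pairs with the law of $\Pi$ times counting measure. This measure is invariant under $\Sigma_u$, and $\Sigma_u$ sends $U$ to $U+u$. It is therefore the product of Lebesgue measure in $U$ and a measure in the variable
\[
O=\Sigma_{-U}(\Pi,\mathbf z).
\]

On $\mathcal R$, the density of the law of $(\Pi,Z)$ with respect to this measure is the product of the $k$ transition probabilities. Call $\{|\lev-h_i|\le2\}$ the $i$th \emph{zone}. Given $O$, a transition probability depends only on $U_i$ if the step starts in the $i$th zone. It does not depend on $U$ if the step starts outside all zones. Hence, given $O$, the variables $U_i$ are independent. The density of $U_i$ is proportional to the product $g_i(U_i)$ of the factors from its zone.

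\emph{Step 2: good cuts.} Call the $i$th cut \emph{good} if every step starting in its zone, say from $z$, has increment in $B(e_1/2,1/5)$ and satisfies
\[
\sum_{z'\in\Pi\setminus\{z\}}a(z'-z)\ge c_3\bar\nu,\qquad|\Pi\cap B(z,3)|\le\bar\nu/c_3 .
\]
Here $c_3$ is so small that both inequalities hold when no bad cell meets $B(z,3)$. Given $O$, goodness depends only on $U_i$.

At a good cut at most $20$ steps start in the zone, by \eqref{eq:back}, and each has probability at most $C/\bar\nu$. After a change of $U_i$ by at most $1/20$, each still has probability at least $c/\bar\nu$. Thus $g_i(U_i+v)\ge c\,g_i(U_i)$ for $|v|\le1/20$. It follows that the conditional law of $U_i$, restricted to the good values, has density at most $C$. This restriction is supported in the unit ball.

\emph{Step 3: many cuts are good.} Consider the first time the chain reaches level $h_i-2$. If it is then at a calm point, by \eqref{eq:steer} the next $12$ increments lie in $B(e_1/2,1/20)$ with conditional probability at least $c_2^{12}$. They take the chain above level $h_i+3$, and make the cut good. These attempts occupy disjoint time intervals.

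Apply Lemma \ref{lem:progress} with $I=[\lev x+50,\lev y+3]$ and $s=j$. Except with probability $e^{-j}+O(\eps)$, the number of cuts whose entrance point is not calm is at most $C(1+j/R)\le J/2$. By the Chernoff bound there is $c_4>0$ such that
\begin{equation}\label{eq:goodcuts}
\PP(\mathcal R,\text{ fewer than }c_4J\text{ good cuts})\le Cj^{-3/2}.
\end{equation}

Let $c_5=c_4/10$. Call $O$ \emph{rich} if at least $c_5J$ cuts are good with conditional probability at least $c_5$. If $O$ is not rich, the conditional expectation of the number of good cuts is at most $2c_5J$. By Markov's inequality, this number is then less than $c_4J$ with conditional probability at least $4/5$. So \eqref{eq:goodcuts} gives
\[
\PP(\mathcal R,\ O\text{ not rich})\le Cj^{-3/2}.
\]

\emph{Step 4: anti-concentration.} Let $O$ be rich. For at least $c_5J$ indices, the law of $U_i$ has a component of mass at least $c_5$, with bounded density, in the unit ball. For these, $|\EE[e^{\mathrm i\zeta\cdot U_i}\mid O]|\le1-c|\zeta|^2$ when $|\zeta|\le1$. Esseen's inequality \cite[Lemma 7.17]{TV} bounds the probability of any unit ball by a constant times the integral of the modulus of the characteristic function over $\{|\zeta|\le1\}$. Therefore
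\[
\sup_v\PP\Bigl(\Bigl|\sum_iU_i-v\Bigr|\le4\Bigm|O\Bigr)\le CJ^{-(d-1)/2}\le Cj^{-3/2}.
\]

The visited points with level in $I'=[\lev y-3,\lev y+3]$ form a set determined by $O$, translated by $\sum_iU_i$. Let $N(O)\le N_{I'}$ be the least number of unit balls covering this set. The conditional probability of visiting $B(y,3)$ is at most $\min\{1,CN(O)j^{-3/2}\}$. By Lemma \ref{lem:progress}, $N_{I'}$ has bounded expectation on the event of sparsity. Taking expectations ends the proof.
\end{proof}

\subsection{Several chains in one environment}\label{sec:explore}
In this subsection the intensity is constant. Fix $q\in\mathbb N$, $\delta>0$, $A>0$ and a cell $Q$. We run $q$ chains from the origin in the same $\Pi$, one after another, for $k$ steps each.

A chain at $x$ \emph{touches} the cells that meet $B(x,2)$. We reveal the points in these cells before it jumps. Given the history, the unrevealed cells carry independent Poisson processes. For the chain currently running, let $\cN$ consist of $Q$ and all cells touched by the earlier chains.

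We abort the procedure as soon as the revealed bad cells are not sparse, or $\cN$ violates the condition
\begin{equation}\label{eq:thin}
\text{at most }C_1(|I|+\ell)\text{ cells of }\cN\text{ have level in }I,\quad\text{for every interval }I .
\end{equation}
By Lemma \ref{lem:progress}, we can choose $N_0$ and $C_1$ so that the procedure is aborted with probability $O(\eps^A)$. Below we only count touches made within $k$ steps and before the procedure is aborted. The letter $\sigma$ denotes a stopping time for the current chain, and $\cF_\sigma$ is the entire history up to $\sigma$.

Let $x=Z_\sigma$, and let $\cN_x$ be the set of cells of $\cN$ not contained in $\{\lev\le\lev x+4\}$. For $Q'\in\cN_x$ we claim that
\begin{equation}\label{eq:first}
\PP\bigl(\text{the first touch of $\cN_x$ after $\sigma$ is a touch of }Q'\bigm|\cF_\sigma\bigr)\le C(\lev Q'-\lev x)^{-3/2}.
\end{equation}
Indeed, by \eqref{eq:back}, all revealed cells outside $\cN$ lie in $\{\lev\le\lev x+4\}$. Resample the cells of $\cN_x$. The resulting configuration is of the type considered in Lemma \ref{lem:shear}. The chains in the two configurations can be coupled to agree up to the first touch of $\cN_x$, and \eqref{eq:first} follows.

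\begin{lemma}[Escape]\label{lem:escape}
Let $H$ be the set of integers $h$ such that, at some time $i\ge\sigma$, the current chain touches $\cN$ from a point with level in $[h,h+1)$. Then
\[
\PP(|H|>\eps^{-\delta}\mid\cF_\sigma)\le\exp(-\eps^{-\delta/2}),\qquad\EE[\,|H|\mid\cF_\sigma]\le\eps^{-\delta}.
\]
\end{lemma}

\begin{proof}
Call a time \emph{clear} if no revealed bad cell is within distance $\ell$ of the current position.

\emph{Step 1: one attempt.} Consider a clear stopping time, at which the chain is at $x$. We show that, with conditional probability at least $\eps^{\delta/4}$, the chain never touches $\cN$ from a level above $\lev x+\ell$. In this step we let the chain continue regardless of the stopping rules, which can only add touches.

Put $J=\lfloor\ell/\log\ell\rfloor$ and $b=\ell^{7/10}$. By \eqref{eq:thin}, the $2b$-neighborhood of $\cN$ covers a volume at most $C\ell b^d$ of the ball $x+J\cdot B(e_1/2,1/8)$. Since $d\ge4$, this is $o(J^d)$. So the ball contains a point $x'$ at distance at least $2b$ from $\cN$.

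With probability $1-o(1)$, no unrevealed cell within distance $\ell$ of $x$ is bad. On this event, \eqref{eq:steer} lets the chain pass within $1/20$ of each point $x+\frac iJ(x'-x)$, $1\le i\le J$. Hence, with probability at least $\frac12c_2^J=\eps^{o(1)}$, the chain does so and reveals no bad cell on the way. We condition on such a history.

During the next $\lfloor b/4\rfloor$ steps the chain cannot touch $\cN$. The unrevealed cells nearby are again free of bad cells with probability $1-o(1)$. So, by \eqref{eq:steer}, these steps gain at least $cb$ in level with probability $1-o(1)$. In that case the first cell of $\cN$ touched afterwards has level at least $\lev x'+cb/2$. By \eqref{eq:first} and \eqref{eq:thin}, the probability of such a touch is at most
\[
C\sum_{i:\,2^i\ge cb/4}(2^i+\ell)\,2^{-3i/2}\le C\bigl(b^{-1/2}+\ell b^{-3/2}\bigr)=o(1).
\]
This proves the claim.

\emph{Step 2: repeated attempts.} From any time on, and unless the procedure is aborted, a clear time occurs before the chain has moved a distance $(3N_0+4)\ell$. Otherwise its positions at distances about $0,3\ell,\dots,3N_0\ell$ would yield $N_0+1$ distinct revealed bad cells in a ball of radius $R$.

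Wait for the first clear time after $\sigma$ and make an attempt as in Step 1. If it fails, wait for the next clear time after the offending touch, and repeat. Each round contributes at most $C\ell$ elements to $H$. The number of rounds is dominated by a geometric variable with parameter $\eps^{\delta/4}$, which gives both bounds.
\end{proof}

\begin{lemma}[Touching a given cell]\label{lem:boot}
For $\alpha\in\{0,\frac12,1,\frac32\}$ and every stopping time $\sigma$,
\[
\PP(Q\text{ is touched at some time }i\ge\sigma\mid\cF_\sigma)\le\eps^{-8\alpha\delta}(1+j_+)^{-\alpha},\qquad j=\lev Q-\lev Z_\sigma .
\]
\end{lemma}

\begin{proof}
The case $\alpha=0$ is trivial. Assume the bound for some $\alpha\le1$. For $j\le\eps^{-2\delta}$, the bound with $\alpha+\frac12$ exceeds $1$. We may thus assume $\eps^{-2\delta}<j\le2k+3$.

Let $H'=H\cup\{\lfloor\lev Z_\sigma\rfloor\}$. Suppose that $Q$ is touched and $|H|\le\eps^{-\delta}$. Then $H'$ has consecutive elements $h<h'$, lying between $\lfloor\lev Z_\sigma\rfloor$ and the level of the first touch of $Q$, with $h'-h\ge\eps^\delta j/2$.

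Let $\sigma_h\ge\sigma$ be the first time the level is at least $h+5$. By \eqref{eq:back}, the event $\{h\in H'\}$ is decided at time $\sigma_h$. The first cell $Q'\in\cN$ touched after $\sigma_h$ satisfies
\[
\lev Z_{\sigma_h}+\eps^\delta j/4\le\lev Q'\le\lev Q+7,
\]
and $Q$ is touched at the same time as $Q'$ or later.

We apply \eqref{eq:first} at time $\sigma_h$, apply the induction hypothesis at the touch of $Q'$, and sum over $h$ and $Q'$. By Lemma \ref{lem:escape} and \eqref{eq:thin}, the probability to be estimated is at most
\[
e^{-\eps^{-\delta/2}}+C\eps^{-\delta}\,(\eps^\delta j)^{-3/2}\,\eps^{-8\alpha\delta}\,\ell\sum_{i=0}^{\lceil j\rceil}(1+i)^{-\alpha}
\le C\ell^2\eps^{-5\delta/2-8\alpha\delta}j^{-\alpha-1/2}.
\]
This is smaller than $\eps^{-8(\alpha+1/2)\delta}(1+j)^{-\alpha-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}]
Only the $O(k^d)$ cells meeting $B(0,2k)$ matter. Let $G$ be the probability in the statement, and put $g=(1+(\lev Q)_+)^{-3/2}\ge\eps$. The moment $\EE G^q$ is the probability that $q$ chains in the same environment all visit $Q$.

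For constant intensity, use Section \ref{sec:explore} with $A=q$. Applying Lemma \ref{lem:boot} to each chain in turn gives
\[
\EE G^q\le(\eps^{-12\delta}g)^q+C\eps^q\le C(\eps^{-12\delta}g)^q .
\]
For variable intensity, the law of $\Pi$ in one cell has density at most $e^{C\theta\bar\nu}$ with respect to the process of intensity $\bar\nu$. The $q$ chains reveal at most $Cqk$ cells, and $k\theta\bar\nu\to0$. So the same bound holds, up to a factor $2$.

Markov's inequality now gives $\PP(G>\eps^{-13\delta}g)\le C\eps^{\delta q}$. Take $q$ large, sum over the cells, and rename $\delta$.
\end{proof}

\section{Trapping in a short time window}\label{sec:windows}

\subsection{Comparison with directed chains}
Let $d\ge4$ and $0<\lambda<\infty$, and let $\theta,k$ be as in \eqref{eq:scales}. Fix $\gamma>0$. Consider $\varphi\in\Phi$, a time $t_0$, and a vertex $x$ with $|\nabla\varphi_{t_0}(x)|\ge\gamma$. Choose $\xi$ within $\eps$ of $-\nabla\varphi_{t_0}(x)$ from a fixed net of $O(\eps^{-d})$ vectors in $T_xM$. Take a chart at $x$ in which $\xi=|\xi|e_1$, and set
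\begin{equation}\label{eq:apm}
a_\xi(w)=|\xi|(w_1)_+\vartheta(|w|),\qquad a^-=(a_\xi-\theta)_+,\qquad a^+=a_\xi+\theta\,\one_{\{|w|\le2,\ w_1\ge-\theta\}} .
\end{equation}
Both $a^-$ and $a^+$ satisfy \eqref{eq:kernel}. Let $\bP^\pm$ be the law of the continuous-time chain with rates $a^\pm(z-y)/(\eps\nu)$, started from $x$ at time $t_0$. Let $\bP$ be the law of $Y$ with the same start.

In the region of the chart that we use, all three chains have total rates at most $C_*/\eps$. We define the window length
\[
\tau=\frac{\eps k}{8C_*}.
\]
Each chain makes more than $k$ jumps in time $2\tau$ with probability at most $e^{-ck}$.

\begin{lemma}[Comparison]\label{lem:compare}
For every set $\mathcal A$ of trajectories on $[t_0,t_0+2\tau]$ with at most $2k$ jumps,
\[
(1-o(1))\,\bP^-(\mathcal A)\le\bP(\mathcal A)\le2\,\bP^+(\mathcal A).
\]
In particular, the total variation distance between $\bP$ and $\bP^-$ on this interval is $o(1)$.
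\end{lemma}

\begin{proof}
For $|y|\le10k$, $|z-y|\le2$ and $t$ in the window,
\[
\frac{\varphi_t(y)-\varphi_t(z)}\eps=\xi\cdot(z-y)+O(k\eps),
\]
and $k\eps=o(\theta)$. The distortion of distances changes $\vartheta$ by $o(\theta)$; here we use that $\vartheta$ is globally Lipschitz unless $M$ is flat. Hence
\begin{equation}\label{eq:sandwich}
a^-(z-y)\le\eps\nu\,q_t(y,z)\le a^+(z-y).
\end{equation}
By Lemma \ref{lem:regular}, the total rates of the three chains differ by at most $C\theta/\eps$. The density of a trajectory is the product of the rates of its jumps, times the exponential of minus the integrated total rate. The products are ordered by \eqref{eq:sandwich}. The exponentials differ by a factor at most $e^{C\theta k}=1+o(1)$.
\end{proof}

We also need a Chernoff bound with predictable weights. Let finitely many pairs $(W_i,E_i)$, with $0\le W_i\le g$, be arranged in consecutive groups, and let $(\cF_m)$ be a filtration. Suppose that the weights $W_i$ of group $m$ are $\cF_m$-measurable. Suppose that the events $E_i$ of group $m$ belong to $\cF_{m+1}$ and are independent of each other and of $\cF_m$. Then each of the following holds with probability at least $1-e^{-\ell^2}$:
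\begin{align}
\sum_iW_i\one_{E_i}&\le2\pi\sum_iW_i+\ell^2g&&\text{if all }\PP(E_i)\le\pi,\label{eq:up}\\
\sum_iW_i\one_{E_i}&\ge\frac\pi2\sum_iW_i-\ell^2g&&\text{if all }\PP(E_i)\ge\pi.\label{eq:low}
\end{align}
This follows from the exponential supermartingales given by $\EE e^{w\one_E}\le e^{2w\PP(E)}$ and $\EE e^{-w\one_E}\le e^{-w\PP(E)/2}$, for $0\le w\le1$.

\subsection{Upper and lower bounds on trapping}

\begin{proposition}[Trapping in one window]\label{prop:window}
Let $d\ge4$ and $0<\lambda<\infty$. Fix small $\gamma,\delta,\kappa,\eta>0$. There is $t_*>0$ such that w.h.p.\ the following holds for all $\varphi\in\Phi$, all $t_0$, and all vertices $x$ with $|\nabla\varphi_{t_0}(x)|\ge\gamma$, when $Y_{t_0}=x$.
\begin{enumerate}[label=(\alph*)]
\item For all $j\ge1$, the probability that $Y$ visits, by time $t_0+2\tau$, a point of $D_\kappa$ at distance at least $j\eps$ from $x$ is at most
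\[
\eps^{-\delta}\bigl(k\eps^{(1-C_d\kappa)\Lambda(x)}+j^{-3/2}\bigr).
\]
\item Suppose that $\Lambda(x)\le1$ and $\bP(\dist(Y_{t_0+\tau},x)\ge\eta\tau)\ge\eta$. Then, with probability at least $k\eps^{\Lambda(x)+\delta}$, all rates out of the vertex $Y_{t_0+2\tau}$ vanish throughout $[t_0,t_0+t_*]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the Poisson model and prove statements about $\bP^\pm$ that depend only on $x$ and $\xi$. By the Mecke formula and a union bound, it suffices to prove them for fixed $\xi$ and an added vertex $x$, with failure probability $O(\eps^A)$ for every $A$.

In the ball $B(0,20k)$ of the chart, the intensity varies by a relative amount $o(\theta)$. We extend the process outside this ball so that Section \ref{sec:green} applies. We may assume that the bad cells are sparse, and that Theorem \ref{thm:green} holds for $a^\pm$ with $\delta/4$ in place of $\delta$. Weights depending on the sample are truncated at the bound given by that theorem. This makes \eqref{eq:up} and \eqref{eq:low} applicable and does not change the weights on the event considered.

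\emph{Proof of (a).} We may assume that $j$ is an integer with $\ell^2\le j\le3k$, since larger $j$ require more than $k$ jumps. By Lemma \ref{lem:compare}, it suffices to treat the first $k$ steps of the directed chain with kernel $a^+$. By Lemma \ref{lem:progress}, outside an event of $\bP^+$-probability $O(\eps^A)$, we have $N_I\le C(|I|+\ell)$ for all intervals $I$.

In that case a visited point at distance at least $j\eps$ from $x$ has level in $[h+10,h+11)$ for some integer $h\in[cj,2k]$. Moreover, it lies within $C_2\ell$ of the first visited point of level at least $h$.

For a cell $Q$ in the slab $\{h\le\lev<h+2\}$, let $W(h,Q)$ be the probability that this first point is reached within $k$ steps and lies in $Q$. Let $E(h,Q)$ be the event that some point of $D_\kappa$ with level in $[h+10,h+11)$ lies within $C_2\ell$ of $Q$. The probability to be estimated is at most
\[
\sum_{h,Q}W(h,Q)\one_{E(h,Q)}+O(\eps^A).
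\]
The weight $W(h,Q)$ depends only on the points of level below $h+2$. We have $\sum_{h,Q}W\le2k+1$, and $W\le g=C\eps^{-\delta/4}j^{-3/2}$. The event $E(h,Q)$ depends only on the points with level in $[h+8,h+13]$ within $C_2\ell+2$ of $Q$. By \eqref{eq:deficient}, its probability is at most $\eps^{(1-C_d\kappa)\Lambda(x)+o(1)}$.

Split the pairs $(h,Q)$ into $C\ell^{d-1}$ classes, such that within a class distinct values of $h$ differ by at least $20$, and cells with the same $h$ are at least $3C_2\ell$ apart. Applying \eqref{eq:up} to each class, grouped by $h$, proves (a).

\emph{Proof of (b).} Here we use traps with a parameter $\kappa'$ so small that $C_d\kappa'<\delta/2$. By Lemmas \ref{lem:compare} and \ref{lem:progress}, the hypothesis implies the following, for some $\eta'=c\eta$:
\begin{equation}\label{eq:fast}
\bP^-\bigl(\text{level $\eta'k$ is reached by time $t_0+\tau$, within $k$ jumps}\bigr)\ge\eta/2 .
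\end{equation}
Consider integers $h\in[\eta'k/2,\eta'k]$ and cells $Q$ in the slab $\{h\le\lev<h+1\}$. Put $Q_i=Q+\frac i2e_1$, and let $y_Q$ be the center of $Q_{20}$. Call $(h,Q)$ \emph{open} if those of $Q_1,\dots,Q_{19}$ that lie below level $h+2$ are non-empty.

For open $(h,Q)$, let $W(h,Q)$ be the $\bP^-$-probability that the first point of level at least $h$ lies in $Q$ and is reached by time $t_0+\tau$, within $k$ jumps. Otherwise put $W(h,Q)=0$. This weight depends only on the points of level below $h+2$, and $W\le g=C\eps^{-\delta/4}k^{-3/2}$.

A cell containing a calm point gives an open pair. By Lemma \ref{lem:progress}, along any trajectory with at most $k$ jumps, only $o(k)$ values of $h$ have a first point that is not calm. So \eqref{eq:fast} implies $\sum_{h,Q}W\ge ck$.

Let $E(h,Q)$ be the event that the remaining cells among $Q_1,\dots,Q_{19}$ are non-empty and that $y_Q$ carries a trap. These conditions concern disjoint sets. By \eqref{eq:trap},
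\[
\PP(E(h,Q))\ge\pi:=\eps^{\Lambda(x)+2\delta/3}.
\]
The event depends only on points with level in $[h+2,h+13]$ within distance $13$ of $Q$. Split the pairs into a bounded number of classes as in (a), now with separations $20$ and $50$, and apply \eqref{eq:low} to each class. If \eqref{eq:fast} holds, then in the class of largest total weight
\[
\sum W(h,Q)\one_{E(h,Q)}\ge ck\pi-\ell^2g\ge\tfrac c2k\pi .
\]
The last step uses $\Lambda(x)\le1$ and $k^{5/2}\ge c\eps^{-9/8}$, with $\delta$ small.

If $(h,Q)$ is open and $E(h,Q)$ holds, every vertex of $Q$ is joined to the trap vertex by $20$ jumps, each of rate at least $c/(\eps\nu)$. The chain makes these jumps within time $\eps$ with probability at least $c\nu^{-20}$, and then stays at the trap. Distinct pairs in one class give distinct traps, and hence disjoint events. By Lemma \ref{lem:compare}, $Y_{t_0+2\tau}$ is a trap vertex with probability at least
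\[
c\nu^{-20}k\pi\ge k\eps^{\Lambda(x)+\delta}.
\]
For such a vertex $z$ and each of its neighbors $z'$, \eqref{eq:uphill} gives
\[
\varphi_t(z')-\varphi_t(z)\ge\eps\bigl(\gamma\kappa'-C|t-t_0|-o(1)\bigr).
\]
This is positive for $|t-t_0|\le t_*=c\gamma\kappa'$.
\end{proof}

\subsection{Low degrees}
When $\Lambda<\frac12$, the chain is stopped within a single window. No Green function estimate is then needed.

\begin{lemma}[Freezing at low degree]\label{lem:low}
Let $d\ge1$, $0\le\lambda<\infty$, $0<\alpha<1/20$ and $\tau'=\eps^{1/2+\alpha}/\ell^2$. Uniformly in $\varphi\in\Phi$, in $t_0$, and in vertices $Y_{t_0}=x$ with $\Lambda(x)\le\frac12-3\alpha$,
\[
\bE\dist(Y_{t_0+\tau'},x)=o(\tau').
\]
\end{lemma}

\begin{proof}
Define $\xi$ and $a^-$ as in \eqref{eq:apm}, with no lower bound on $|\xi|$. By \eqref{eq:totalrate}, the number of jumps in the window is dominated by a Poisson variable of mean $C\ell\tau'/\eps$. In particular, it exceeds $\eps^{-1/2+\alpha}$ with probability $O(\eps^A)$ for every $A$. As in Lemma \ref{lem:compare}, within this range
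\[
a^-\le\eps\nu q_t\le a^-+2\theta\one_{B(0,2)} .
\]
Hence $Y$ and the chain with kernel $a^-$ can be coupled to agree in the window, except with probability $C\ell\theta\tau'/\eps+O(\eps^A)\le\eps^\alpha$.

Let $s_i$ be the probability, averaged over the Poisson process, that the $a^-$ chain makes at least $i$ jumps. By the Mecke formula, $s_i$ is an integral over paths $(z_0,\dots,z_i)$ of the expected product of their transition probabilities. For a fixed path, this product is a decreasing function of the Poisson process. So is the indicator of the event that the half-ball $z_i+\{|w|\le1,\ w_1>0\}$ is empty. The path itself avoids this half-ball, because its levels increase.

The Harris--FKG inequality therefore gives
\[
s_{i+1}\le\bigl(1-\eps^{\Lambda(x)+o(1)}\bigr)s_i\qquad\text{for }i\le j:=\lceil\eps^{-1/2+2\alpha}\rceil .
\]
Thus $s_j\le\exp(-\eps^{-\alpha/2})$. By Markov's inequality and a union bound, w.h.p.\ for all $x$ and $\xi$ the $a^-$ chain makes fewer than $j$ jumps, except with probability $\eps^\alpha$. By the Cauchy--Schwarz inequality, the expected displacement of $Y$ is at most $Cj\eps+C\ell\tau'\eps^{\alpha/2}=o(\tau')$.
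\end{proof}

\section{Freezing and continuum limit}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:freeze}}
We may assume $\lambda<\infty$. It suffices to show that
\[
\sup_{t\le T}\bE|\psi(Y_t)-\psi(Y_0)|\to0,
\]
uniformly in $\varphi\in\Phi$ and in the starting vertex. The assertion on $W_1$ then follows from the Arzel\`a--Ascoli theorem.

We split $[0,T]$ into windows and add up the expected increments of $\psi$. The last, incomplete window contributes $o(1)$. Let $\mathcal U$ be a compact neighborhood of $\supp\psi$ inside the set given in the theorem. A window that starts outside $\mathcal U$ contributes $O(\eps^A)$ for every $A$. If $\Lambda<\frac12$ on $\mathcal U$, Lemma \ref{lem:low} concludes the proof. This covers $d\le3$ and $\lambda=0$.

Now let $d\ge4$ and $\lambda>0$, and choose a small $\delta$ with $\Lambda\le1-2\delta$ on $\mathcal U$. Put $t_i=i\tau$. Call the $i$th window \emph{fast} if $x=Y_{t_i}$ lies in $\mathcal U$, if $|\nabla\varphi_{t_i}(x)|\ge\gamma$, and if
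\[
\bP\bigl(\dist(Y_{t_{i+1}},x)\ge\eta\tau\bigm|Y_{t_i}=x\bigr)\ge\eta .
\]
Consider a window that starts in $\mathcal U$ and is not fast. If $|\nabla\varphi_{t_i}(x)|<\gamma$, the expected displacement is at most $C(\gamma+o(1))\tau$, by \eqref{eq:totalrate}. Otherwise it is at most $C\sqrt\eta\,\tau$, by the Cauchy--Schwarz inequality. These windows contribute at most $C(\gamma+\sqrt\eta)+o(1)$ in total, with $C$ independent of $\gamma$ and $\eta$.

By Proposition \ref{prop:window}(b), a fast window $i$ is followed by a \emph{capture} with conditional probability at least $k\eps^{1-\delta}$. This means that the chain sits at a vertex with vanishing rates during $[t_{i+2},t_i+t_*]$. No window contained in that interval is fast. Hence at most $C(1+T/t_*)$ fast windows are followed by a capture. The expected number of fast windows is therefore at most $C/(k\eps^{1-\delta})$. Each contributes at most $C\tau\le Ck\eps$, so together they contribute $O(\eps^\delta)$. Letting $n\to\infty$ and then $\gamma,\eta\to0$ ends the proof.\qed

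\subsection{Avoidance of traps}
For $\gamma>0$, let
\[
\sigma_\gamma=\inf\bigl\{t\ge0:\ |\nabla\varphi_t(Y_t)|<\gamma\ \text{ or }\ \Lambda(Y_t)<1+\gamma\bigr\}.
\]

\begin{proposition}[The chain avoids deficient points]\label{prop:avoid}
Let $d\ge4$, $0<\lambda<\infty$ and $\gamma>0$. For small $\kappa$, we have $\bP(\sigma_D<\sigma_\gamma\wedge T)\to0$, uniformly in $\varphi\in\Phi$ and $Y_0\in X_n\setminus\cB_n$.
\end{proposition}

\begin{proof}
Choose $\kappa$ and $\delta<\min\{\beta,1/20\}$ so that $(1-C_d\kappa)(1+\gamma)\ge1+2\delta$. By Lemma \ref{lem:deficient} and Proposition \ref{prop:window}(a) with $j=\eps^{-\beta}/2$,
\[
\bP(\sigma_D<\sigma_\gamma\wedge\tau)\le k\eps^{1+\delta}+C\eps^{3\beta/2-\delta}\to0 .
\]

Next suppose that $\sigma_D<\sigma_\gamma$ and $\sigma_D\in[t_{i+1},t_{i+2})$, and put $x=Y_{t_i}$. Throughout $[t_i,t_{i+1})$, a jump as in \eqref{eq:capjump} is available. So, apart from an event of probability $\exp(-ck/\nu)$, the chain makes at least $ck/\nu$ jumps that lower the potential by $\kappa\gamma\eps/2$ or more, and at most $k$ jumps in $[t_i,t_{i+2}]$.

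No jump increases $\varphi_t(Y_t)-\varphi_t(x)$. Between jumps, this quantity changes by at most $Ck\eps\tau=o(\eps)$ in total. Hence $\dist(Y_{\sigma_D},x)\ge\eps k/\ell^2$.

We apply Proposition \ref{prop:window}(a) at time $t_i$ with $j=k/\ell^2$, and sum over the $O(1/(k\eps))$ windows. The result is at most
\[
\frac C{k\eps}\Bigl(k\eps^{1+\delta}+\eps^{-\delta}\ell^3k^{-3/2}+e^{-ck/\nu}\Bigr)\le C\bigl(\eps^\delta+\ell^3\eps^{1/8-\delta}\bigr)\to0 .\qedhere
\]
\end{proof}

\begin{corollary}[Convergence of trajectories]\label{cor:traj}
Let $d\ge4$, $0<\lambda<\infty$, $\gamma>0$ and $T'\le T$. Consider $\varphi\in\Phi$ and $Y_0=x\in X_n\setminus\cB_n$ such that $|\nabla\varphi_t|\ge2\gamma$ and $\Lambda\ge1+2\gamma$ at $\Psi^\varphi_t(x)$ for all $t\le T'$. Uniformly in such $\varphi$ and $x$,
\[
\bE\sup_{t\le T'}\dist\bigl(Y_t,\Psi_t^\varphi(x)\bigr)\to0 .
\]
\end{corollary}

\begin{proof}
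By Propositions \ref{prop:track} and \ref{prop:avoid}, the claim holds with $T'$ replaced by $\sigma_\gamma\wedge T'$. If $\sigma_\gamma\le T'$, the distance at time $\sigma_\gamma$ is at least $c\gamma$. This event therefore has probability $o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}
Shrinking the events $\Omega_n$, we may assume that $W_1(\rho^n_0,\rho_0)\to0$ and $\rho^n_0(\cB_n)\to0$ uniformly on them. It suffices to prove convergence along an arbitrary sequence of samples in $\Omega_n$. Write $\rho_t=S_t\rho_0$.

Assume first \ref{N1}, so that $\varphi=P$. If $|\nabla P(x)|>\gamma$, then $|\nabla P|\ge\gamma e^{-CT}$ along the characteristic from $x$, and Corollary \ref{cor:traj} applies when $x\notin\cB_n$. Suppose instead that $|\nabla P(x)|\le\gamma$. We use the bound $|\cL_t\psi|\le C(|\nabla P|+\eps)$, the martingale estimate from Proposition \ref{prop:track}, and Gronwall's lemma. They show that the characteristic, and in expectation the chain, stay within $C\gamma+o(1)$ of $x$. Letting $\gamma\to0$ proves the theorem in this case.

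Now assume \ref{N2} or \ref{N3}. By \eqref{eq:totalrate}, the curves $\rho^n$ are uniformly Lipschitz in $W_1$. Along a subsequence they converge uniformly to a curve $\tilde\rho$. Then $\varphi^n=K*\rho^n+P$ converges to $\tilde\varphi=K*\tilde\rho+P$ in $C^2(M)$, uniformly in time. The flows $\Psi^{\varphi^n}$ converge uniformly to the flow $\tilde\Psi$ of $-p\nabla\tilde\varphi$.

Let $T^*$ be the largest time such that $\tilde\rho=\rho$ on $[0,T^*]$, and suppose that $T^*<T$. We claim that, for some $T'\in(T^*,T]$,
\begin{equation}\label{eq:norest}
\min_{t\le T'}\bigl|\nabla\tilde\varphi_t(\tilde\Psi_t(x))\bigr|>0\qquad\text{for $\rho_0$-a.e.\ }x .
\end{equation}
Under \ref{N2} this follows from continuity and the compactness of $\supp\rho_0$.

Under \ref{N3}, compactness shows that the rank condition holds for $\tilde\varphi$ on $[0,T']$, for some $T'>T^*$. Near a zero of $\nabla\tilde\varphi$, two of its components then have an invertible Jacobian with respect to two of the space coordinates. Also, $\nabla\tilde\varphi$ is Lipschitz in $(t,x)$. So the zero set lies locally in a Lipschitz graph over time and the other $d-2$ coordinates. Its image under the Lipschitz map $(t,y)\mapsto\tilde\Psi_t^{-1}(y)$ has dimension at most $d-1$ and is $\rho_0$-null. This proves \eqref{eq:norest}.

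Let $\mathcal O_\gamma$ be the open set where the minimum in \eqref{eq:norest} exceeds $3\gamma$. Then
\[
\liminf_n\rho^n_0(\mathcal O_\gamma\setminus\cB_n)\ge\rho_0(\mathcal O_\gamma),
\]
and the right-hand side tends to $1$ as $\gamma\to0$. For small $\gamma$ and large $n$, Corollary \ref{cor:traj} applies to $\varphi^n$ and to every vertex of $\mathcal O_\gamma\setminus\cB_n$. Consequently $\tilde\rho_t=(\tilde\Psi_t)_\#\rho_0$ for $t\le T'$. So $\tilde\rho$ solves \eqref{eq:A} on $[0,T']$ and equals $\rho$ there, which contradicts the definition of $T^*$. Hence every subsequential limit is $\rho$.\qed

\subsection{Discussion of the remaining cases}
Theorem \ref{thm:freeze} and Corollary \ref{cor:traj} are local in $\Lambda$. For a non-uniform density, the two phases can therefore coexist. Mass follows the characteristics in $\{\Lambda>1\}$ for as long as their velocity does not vanish, and it does not move in $\{\Lambda<1\}$. We make no claim about the interface $\{\Lambda=1\}$.

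Two restrictions come from the method. First, Lemmas \ref{lem:escape} and \ref{lem:boot} need the summability of $j^{-(d-1)/2}$, which fails for $d\le3$. We expect the threshold $\Lambda=1$ in those dimensions too, but for $d=2,3$ we have only proved that the transition lies in $[\frac12,d]$. Second, the comparison with a directed chain fails near zeros of $\nabla\varphi_t$. We therefore cannot follow mass that comes to rest and later moves again, and Definition \ref{def:nd} excludes this. No such condition is needed in Theorems \ref{thm:uniform} and \ref{thm:freeze}.

\appendix
\section{Non-degeneracy is generic}\label{app}

\begin{proposition}
Let $d\ge4$, let $K$ be smooth, and fix $\rho_0$ and $T$. For an open and dense set of $P\in C^\infty(M)$, the Hessian of $\varphi^P_t=K*S_t\rho_0+P$ has rank at least two everywhere on $[0,T]\times M$.
\end{proposition}

\begin{proof}
Openness follows from continuous dependence on $P$. For density, fix $P$ and consider perturbations $f$ with $\|f\|_{C^3}\le1$. Write $\rho^f$ for the solution with external potential $P+f$. The Hessian $\nabla^2\varphi^{P+f}_t(y)$ is uniformly Lipschitz in $(t,y)$. By Gronwall's lemma,
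\[
\sup_{t\le T}\bigl\|\nabla^2K*(\rho^f_t-\rho^{f'}_t)\bigr\|_\infty\le C_3\|f-f'\|_{C^1}.
\]

For $x\in M$, take the quadratic forms in normal coordinates at $x$, and multiply them by a cut-off supported in a very small ball. This gives a space $\mathcal V_x$ of dimension $d(d+1)/2$ and a closed neighborhood $\mathcal O_x$ of $x$ such that
\[
|\nabla^2f(y)|\ge2C_3\|f\|_{C^1}\qquad\text{for }f\in\mathcal V_x,\ y\in\mathcal O_x .
\]
Cover $M$ by finitely many of the sets $\mathcal O_x$, and let $\mathcal V$ be the sum of the corresponding spaces.

Fix one of these points $x$. Let $f,f'\in\mathcal V$ be perturbations with $f-f'\in\mathcal V_x$. For $y,y'\in\mathcal O_x$, put $\mathsf H=\nabla^2\varphi_t^{P+f}(y)$ and $\mathsf H'=\nabla^2\varphi_{t'}^{P+f'}(y')$, expressed in a local frame. The bounds above give
\[
C_3\|f-f'\|_{C^1}\le|\mathsf H-\mathsf H'|+C\bigl(|t-t'|+\dist(y,y')\bigr).
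\]
Thus, on each translate of $\mathcal V_x$, the perturbation $f$ is a Lipschitz function of $(t,y,\mathsf H)$.

Symmetric matrices of rank at most one form a set of dimension $d$. So the perturbations in this translate for which the rank is at most one somewhere on $[0,T]\times\mathcal O_x$ form a set of dimension at most $2d+1$. For $d\ge4$ we have $2d+1<d(d+1)/2$, so this set is null. By Fubini's theorem, almost every small $f\in\mathcal V$ has the required property.
\end{proof}

\end{document}
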